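# Optimal Bounds on the Josephson Current and Proximity Effect in Interacting Quantum Wires

Claude

*Autonomous unpublished manuscript*

## Abstract

The Josephson current through a long interacting wire is studied from a microscopic Hamiltonian, for arbitrary contacts and without bosonization. When the length $L$ grows at fixed $LT$, the partition function is shown to become a positive mixture of phase-shifted copies of one theta function. This function is the topological partition function of the charge mode of a Luttinger liquid, with its velocity fixed by the exact Drude weight of the wire. An explicit upper bound on the critical current follows, valid uniformly from $T=0$ to lengths far beyond the thermal length. Solvable junctions realize every mixture and reach the bound, so that neither result can be improved if only the Drude weight is known. The same velocity limits the range of the proximity effect. For a parabolic band, the results on the current hold with the bare Fermi velocity, whatever the interactions and disorder.

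## I. Introduction

A clean single-channel wire of length $L$ between two superconductors carries a supercurrent that is a sawtooth function of the phase difference $\chi$, with amplitude $ev_F/L$ at zero temperature [1]. Maslov, Stone, Goldbart and Loss [2] asked how this changes when the electrons form a Luttinger liquid (LL). They imposed perfect Andreev reflection on the bosonized fields and found that the low-temperature current keeps its form, with $v_F$ replaced by $v_\rho K_\rho$, the product of the charge velocity and the charge interaction parameter. They cautioned that backscattering, Umklapp processes and imperfect interfaces lie outside this calculation. Indeed, tunnel contacts give a different power of $L$ [2,3], and repulsion makes perfect Andreev reflection unstable [4].

Our aim is to find the exact statement behind the result of Ref. [2] when all these effects are kept. We allow any finite-range interaction, any number of channels and arbitrary contacts, and we do not assume that the wire is a LL. The only property of the wire that enters is its zero-temperature Drude weight $\mathcal D$, or equivalently the velocity $v_J=\pi\mathcal D/2$. In a LL, $v_J=v_\rho K_\rho$. We set $\hbar=k_B=1$ and define

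$$
\Theta_\tau(\chi)=\sum_{w\in\mathbb Z}e^{-\tau w^2+iw\chi}
=\sqrt{\frac{\pi}{\tau}}\sum_{j\in\mathbb Z}e^{-(\chi+2\pi j)^2/4\tau},
\qquad
M(\tau)=\max_\chi\left|\frac{\Theta_\tau'(\chi)}{\Theta_\tau(\chi)}\right| .
\tag{1}
$$

We establish the following.

(i) Let $v_J>0$, and let $L\to\infty$ with $\pi LT/v_J\to\tau\in(0,\infty)$. Every such sequence of junctions has a subsequence along which the current $I$ obeys, uniformly in $\chi$,

$$
\frac{I(\chi)}{2eT}\;\longrightarrow\;-\frac{\partial}{\partial\chi}\ln\int d\nu(\alpha)\,\Theta_\tau(\chi-\alpha).
\tag{2}
$$

Here $\nu$ is a probability measure on the circle, and it contains all dependence on the contacts.

(ii) For each $v>v_J$ there are $L_0$ and $T_0>0$, independent of the contacts, such that

$$
I_c\equiv\max_\chi|I(\chi)|\le 2eT\,M(\pi LT/v)
\qquad (L\ge L_0,\;T\le T_0).
\tag{3}
$$

The right-hand side reduces to $ev/L$ for $LT\ll v$, and to $4eT e^{-\pi LT/v}$ for $LT\gg v$.

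(iii) Both statements are optimal. For each $v_J>0$ there is a wire on which every $\nu$ occurs at every $\tau$, and on which Eq. (3) with $v=v_J$ is asymptotically an equality for suitable contacts.

(iv) For $x\ge L_0$ and $T\le T_0$, the pair amplitude induced at a distance $x$ from a single superconductor is at most $e^{-\pi xT/v}$.

(v) For electrons of mass $m$ and line density $n$ in the continuum, (i) and (ii) hold with $v_J=\pi n/2m$, also for long-range interactions and strong disorder.

Earlier studies of interacting junctions with imperfect contacts rest mainly on the bosonized theory. They use the renormalization group [4], boundary integrability at special couplings [5] or, most recently, a saddle-point analysis [6]. Exact results for general contacts are known for noninteracting quasiparticles: the long-junction formula of Giuliano and Affleck [7], and Akhmerov's transmission representation with its positivity constraints [8].

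The closest results for arbitrary interactions concern rings. Vignale [10] sharpened Bloch's twist argument [9] to a bound on the persistent current, and Watanabe [11] gave a lattice version. The $T=0$ case of (v) is Vignale's bound transcribed to a junction. These bounds involve the full diamagnetic weight, which on a lattice generally exceeds $\mathcal D$, and they do not describe thermal suppression. The imaginary twist of McBryan and Spencer and of Koma and Tasaki [12] gives exponential decay, at a rate set by the bare couplings. We borrow both twists, and dress them by a transformation of the Schrieffer–Wolff type [13]. The positivity of $\nu$ comes from Stahl's proof of the Bessis–Moussa–Villani conjecture [14].

Section II gives the physical picture and defines the model. The dressed twist is constructed in Sec. III. Results (i)–(iii) are derived in Sec. IV, and result (iv) in Sec. V. Section VI treats the continuum.

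## II. The junction and its Drude weight

### A. Qualitative picture

In Ref. [2] the phase enters only through the topological energies

$$
\frac{\pi}{4L}\left[v_\rho K_\rho\left(n_\rho+\frac{\chi}{\pi}\right)^2+\frac{v_\sigma}{K_\sigma}n_\sigma^2\right],
\qquad n_\rho+n_\sigma\ \text{even}.
$$

Summing over the integers $n_\rho$ and $n_\sigma$ gives

$$
Z(\chi)\propto p_0\,\Theta_\tau(\chi)+p_1\,\Theta_\tau(\chi-\pi),
\qquad \tau=\frac{\pi LT}{v_\rho K_\rho},
\tag{4}
$$

where $p_0$ and $p_1$ are the Boltzmann sums over even and odd $n_\sigma$. This is Eq. (2) for a measure with two atoms. A spin gap removes the second atom.

Equation (4) holds because the total current is conserved, so that each level is a parabola in $\chi$. In a general junction the levels repel, and they are no longer parabolas. We shall see that their thermal sum nevertheless behaves as if they were, with the centers of the parabolas distributed according to $\nu$.

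### B. Microscopic model

The wire is a chain of cells of unit length, each with a fixed finite number of fermion orbitals. The number of electrons in cell $x$ is $n_x$. The bulk Hamiltonian, including the chemical potential, is $H_\infty=\sum_xh_x$. The $h_x$ are translates of one Hermitian, charge-conserving operator, and $h_x$ acts on the cells $x,\dots,x+R$.

We call the cells $0<x<L$ the interior. The cells $x\le0$ and the left electrode form side 1. The cells $x\ge L$ and the right electrode form side 2, whose electron number is $N_2$. The junction is described by

$$
H(\chi)=\sum_{x=1-R}^{L-1}(h_x+w_x)+H_1+e^{i\chi N_2/2}H_2\,e^{-i\chi N_2/2}.
\tag{5}
$$

The operators $H_1$ and $H_2$ act on the two sides. They are Hermitian and even in the fermion operators, and otherwise arbitrary. They may contain pairing, barriers, interactions and neutral degrees of freedom, and may depend on $L$ and $T$. Each side has a finite-dimensional Hilbert space, whose size enters none of our estimates.

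The impurity terms $w_x$ are Hermitian, conserve charge and act on the same cells as $h_x$. We write $\sum_x\|w_x\|=\delta L$ and take $\delta\le1$. Result (i) assumes $\delta\to0$, while (ii) and (iv) assume $\delta\le\delta_0$ for some $\delta_0>0$ depending on $v$. This admits any fixed number of impurities in the interior. It also admits disorder of strength $L^{-1/2}$, for which the bare mean free path is comparable to $L$.

Since $H_2$ is even, $H(\chi)$ has period $2\pi$. With $\beta=1/T$,

$$
Z(\chi)=\mathrm{Tr}\,e^{-\beta H(\chi)},\qquad I(\chi)=-2eT\,\partial_\chi\ln Z(\chi).
\tag{6}
$$

The current and the diamagnetic operator of the infinite wire are the formal sums of local terms

$$
J=i\Big[H_\infty,\sum_xxn_x\Big],\qquad D_0=i\Big[J,\sum_xxn_x\Big].
$$

By a ground state $\omega$ we mean a translation-invariant state of minimal energy density. We write $\langle\cdot\rangle_\omega$ for its expectation value per cell. The Kubo formula for the Drude weight [15] is

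$$
\mathcal D_\omega(\eta)=\langle D_0\rangle_\omega-i\int_0^\infty dt\,e^{-\eta t}\,\langle[J(t),J]\rangle_\omega ,
\qquad
\mathcal D=\liminf_{\eta\to0^+}\,\sup_\omega\mathcal D_\omega(\eta).
\tag{7}
$$

If the ground state is unique, the supremum can be dropped. Then $e^2\mathcal D_\omega(\eta)/\eta$ is the usual conductivity at imaginary frequency $i\eta$.

## III. Twisting the phase of an interacting wire

### A. Expansion in the phase gradient

We introduce

$$
X=\sum_{0<x<L}xn_x+LN_2,\qquad A=\sum_xa_x,\qquad U=e^{i\phi X}e^{i\phi A}.
$$

The $a_x$ are translates of a local, Hermitian, charge-conserving operator $a_0$, to be chosen below. Only translates lying in the interior are included. Thus $A$ commutes with $H_1$ and $H_2$, while $e^{i\phi X}$ removes a phase $2L\phi$ from side 2. It follows that

$$
U^{-1}H(\chi+2L\phi)\,U=H(\chi)+\phi P+\tfrac12\phi^2Q+r(\phi),
\tag{8}
$$

where $P$ and $Q$ are Hermitian, and $P$, $Q$ and $r$ do not involve $H_1$ or $H_2$. For complex $|\phi|\le\phi_0$,

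$$
\|P\|\le CL,\qquad\|Q\|\le CL,\qquad\|r(\phi)\|\le CL|\phi|^3.
\tag{9}
$$

Here and below, $\phi_0>0$ and $C$ are independent of $L$, $T$, $\chi$, the $w_x$ and the contacts.

To verify Eq. (9), note that each $h_x+w_x$ conserves charge. Conjugation by $e^{i\phi X}$ therefore involves only differences of position within its support, which are at most $R$. Next, each commutator with $A$ enlarges the support by a bounded number of cells. A $k$-fold commutator thus multiplies the norm by at most $C^kk!$. Each transformed term is consequently analytic in a fixed disk and bounded there by $C(\|h_x\|+\|w_x\|)$. Cauchy's estimates give Eq. (9).

The same counting shows that $\|Q-Q_0\|\le C(1+\delta L)$. Here $Q_0$ is the sum of the interior translates of a local operator $q$, the density of the formal sum

$$
D_0+2i[J,A]+[A,[H_\infty,A]].
\tag{10}
$$

### B. Choice of the dressing

Fix any $\mathcal D_1>\mathcal D$, and choose $\eta>0$ with $\sup_\omega\mathcal D_\omega(\eta)<\mathcal D_1$. Consider first

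$$
A_\eta=\int_0^\infty dt\,e^{-\eta t}J(t),\qquad i[H_\infty,A_\eta]=\eta A_\eta-J .
$$

The second relation follows by partial integration. It gives $[A_\eta,[H_\infty,A_\eta]]=i[A_\eta,J]$. Expression (10) then becomes $D_0-i[A_\eta,J]$, whose expectation per cell is exactly $\mathcal D_\omega(\eta)$.

The density of $A_\eta$ is not strictly local, but it can be truncated. By the Lieb–Robinson bound [16], a local even operator evolved for a time $t$ differs in norm from its restriction to the cells $[-d,d]$ by at most a constant times $\min\{1,e^{c(v_0t-d)}\}$, with $c,v_0>0$. The restriction is the normalized partial trace, which preserves Hermiticity and charge conservation. After integration with $e^{-\eta t}$, the error is exponentially small in $d$. The sums over positions in expression (10) cost only powers of $d$, so its density converges in norm as $d\to\infty$. We may therefore fix a local $a_0$ and a number $\mathcal D_2$ such that

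$$
\sup_\omega\omega(q)<\mathcal D_2<\mathcal D_1 .
\tag{11}
$$

We now turn this into an operator inequality. Let $H_{\rm in}$ be the sum of the $h_x$ that lie in the interior. Let $\mathcal E\ge0$ be $H_{\rm in}$ minus its lowest eigenvalue. We claim that there is a $\lambda\ge0$ such that $Q_0\le\mathcal D_2L+\lambda\mathcal E$ for all large $L$.

Suppose not. Then there are lengths $L_k\to\infty$ and states with $\langle Q_0\rangle>\mathcal D_2L_k+k\langle\mathcal E\rangle$. Since $\|Q_0\|\le CL_k$, these states have $\langle\mathcal E\rangle/L_k\to0$. Average them over translations and pass to a subsequence on which all local expectations converge. The limit $\omega$ is translation invariant, and $\omega(q)\ge\mathcal D_2$. The lowest eigenvalue of $H_{\rm in}$ is at most $e_0L+C$, where $e_0$ is the minimal energy density. Hence $\omega(h_0)\le e_0$, so $\omega$ is a ground state. This contradicts Eq. (11) and proves the claim.

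For large $L$ and small $\delta$ we thus have

$$
B\equiv\mathcal D_1L+\lambda\mathcal E-Q\ge0 .
\tag{12}
$$

The term $\lambda\mathcal E$ is small in the states we need. Let $\rho$ be the Gibbs state of $H(\chi)+Y$, with $Y$ Hermitian. Compare it with the trial state formed from a ground state of $H_{\rm in}$ and the restriction of $\rho$ to the two sides. The expectations of $H_1$ and of the rotated $H_2$ are the same in both states. By subadditivity, the entropy of $\rho$ exceeds that of the trial state by at most $CL$. The terms of Eq. (5) not yet accounted for have norm at most $C+\delta L$. Because $\rho$ minimizes the free energy,

$$
\langle\mathcal E\rangle_{H(\chi)+Y}\le C(1+\delta L+TL)+2\|Y\| .
\tag{13}
$$

We shall combine this with the Peierls–Bogoliubov inequalities, valid for Hermitian $H$ and $Y$:

$$
-\beta\langle Y\rangle_H\le\ln\frac{\mathrm{Tr}\,e^{-\beta(H+Y)}}{\mathrm{Tr}\,e^{-\beta H}}\le-\beta\langle Y\rangle_{H+Y}.
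\tag{14}
$$

### C. Imaginary twist

Given $v>v_J$, choose $\mathcal D<\mathcal D_1<2v/\pi$. Put $\phi=is$ with $s$ real, and call the operator in Eq. (8) $H_s$. Its Hermitian part is $H(\chi)+Y$, where

$$
Y=-\tfrac12s^2Q+\tfrac12(r+r^\dagger),\qquad\|Y\|\le CLs^2 .
$$

For any matrix $S$, the trace norm obeys $\|e^S\|_1\le\mathrm{Tr}\,e^{(S+S^\dagger)/2}$ [17]. Equations (9) and (12)–(14) then give

$$
\ln\frac{\|e^{-\beta H_s}\|_1}{Z(\chi)}\le-\beta\langle Y\rangle_{H(\chi)+Y}
\le\beta Ls^2\left[\frac{\mathcal D_1}{2}+C\left(\frac1L+\delta+T+|s|\right)\right].
$$

Hence there are positive $L_0$, $T_0$, $\delta_0$ and $s_0$ such that

$$
\|e^{-\beta H_s}\|_1\le Z(\chi)\,e^{vLs^2/\pi T}
\qquad(L\ge L_0,\ T\le T_0,\ \delta\le\delta_0,\ |s|\le s_0).
\tag{15}
$$

We reduce $T_0$ so that $s=\pi T/v$ is allowed. A similarity transformation preserves the trace. With $\tau_v=\pi LT/v$ and $\theta=2Ls$, we therefore obtain

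$$
|Z(\chi+i\theta)|\le Z(\chi)\,e^{\theta^2/4\tau_v}\qquad(|\theta|\le2\tau_v).
\tag{16}
$$

Two consequences will be used. First, expanding Eq. (16) to order $\theta^2$ gives $f''\ge-1/2\tau_v$ for $f=\ln Z$. Thus $f(\chi+y)\ge f(\chi)+yf'(\chi)-y^2/4\tau_v$, and we may set $y=\pm2\pi$. In summary,

$$
f''\ge-\frac1{2\tau_v},\qquad|f'|\le\frac{\pi}{2\tau_v}.
\tag{17}
$$

Second, write $Z=\sum_wZ_we^{iw\chi}$. Shifting the contour in the integral for $Z_w$ to $\theta=-2\tau_v\,\mathrm{sgn}\,w$ gives

$$
|Z_w|\le Z_0\,e^{-(2|w|-1)\tau_v}\qquad(w\ne0).
\tag{18}
$$

## IV. Josephson current

### A. A positivity property of thermal traces

A continuous function $g$ on the real line is called exponentially convex if all matrices $[g(\chi_i+\chi_j)]$ are positive semidefinite. This property passes to continuous pointwise limits. By the Bernstein–Widder theorem [18], it is equivalent to

$$
g(\chi)=\int e^{\chi y}\,d\mu(y)
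$$

with a positive measure $\mu$, and this measure is unique. Stahl's theorem [14] states that $\mathrm{Tr}\,e^{S_0+\chi S_1}$ has such a representation for Hermitian matrices $S_0$ and $S_1$. (The usual requirement that $S_1$ have a definite sign is removed by adding a multiple of the identity.)

We need the following extension. *If, in addition, $S_2\ge0$, then $\mathrm{Tr}\,e^{S_0+\chi S_1+\chi^2S_2}$ is exponentially convex.*

To prove it, let the matrices have size $k$, and consider

$$
S_\Lambda(\chi)=\begin{pmatrix}S_0+\chi S_1&\chi\sqrt{\Lambda S_2}\\ \chi\sqrt{\Lambda S_2}&-\Lambda\end{pmatrix},\qquad\Lambda>0 .
$$

This matrix is Hermitian and linear in $\chi$, so Stahl's theorem applies to it. Its characteristic polynomial satisfies

$$
\Lambda^{-k}\det(y-S_\Lambda)=\det\left[(1+y/\Lambda)(y-S_0-\chi S_1)-\chi^2S_2\right].
$$

As $\Lambda\to\infty$, Hurwitz's theorem shows that $k$ eigenvalues converge to those of $S_0+\chi S_1+\chi^2S_2$. By interlacing with the lower block, the other $k$ are at most $-\Lambda$. Hence $\mathrm{Tr}\,e^{S_\Lambda(\chi)}$ converges to the required trace, which proves the extension.

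### B. Current–phase relation for arbitrary interfaces

Take a sequence of junctions with $L\to\infty$, $\delta\to0$ and $\pi LT/v_J\to\tau$. By Eq. (17), the periodic functions $\ln[Z(\chi)/Z(0)]$ have uniformly bounded derivatives. Along a subsequence, $Z(\chi)/Z(0)$ therefore converges uniformly to a positive, continuous, periodic function $z(\chi)$.

Fix $\mathcal D_1>\mathcal D$. We apply Eq. (8) around zero phase, with $\phi=\chi/2L$, and eliminate $Q$ by Eq. (12):

$$
U^{-1}H(\chi)U=\left[H(0)+\phi P-\tfrac12\phi^2B\right]+\tfrac12\phi^2\mathcal D_1L+Y',
\qquad Y'=\tfrac12\phi^2\lambda\mathcal E+r(\phi).
\tag{19}
$$

Let $G(\chi)$ be the partition function of the operator in square brackets. Since $B\ge0$, Sec. IV A shows that $G$ is exponentially convex.

At fixed $\chi$, the bracket differs from $H(0)$ by an operator of norm $O(1)$, with or without $Y'$. Equation (13) thus gives $\langle\mathcal E\rangle=O(1+\delta L)$ in both Gibbs states. As $\beta=O(L)$, we have $\beta\langle Y'\rangle=O(L^{-1}+\delta)$ in both. By Eq. (14),

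$$
Z(\chi)\,e^{\mathcal D_1\chi^2/8LT}=G(\chi)\left[1+O(L^{-1}+\delta)\right].
\tag{20}
$$

Divide by $Z(0)$, take the limit, and then let $\mathcal D_1$ decrease to $\mathcal D$. We conclude that $z(\chi)e^{\chi^2/4\tau}$ is exponentially convex. Setting $\alpha=2\tau y$ in its Laplace representation gives

$$
z(\chi)=\int_{-\infty}^\infty e^{-(\chi-\alpha)^2/4\tau}\,d\tilde\nu(\alpha),\qquad\tilde\nu\ge0 .
$$

Since $z$ is periodic, the translate of $\tilde\nu$ by $2\pi$ represents the same function. By uniqueness, $\tilde\nu$ is periodic. Folding the integral onto one period and normalizing, we find

$$
z(\chi)\propto\int d\nu(\alpha)\,\Theta_\tau(\chi-\alpha).
\tag{21}
$$

Finally, the functions $\ln[Z(\chi)/Z(0)]+\chi^2/4\tau_v$ are convex by Eq. (17), and their limit is smooth. Their derivatives therefore converge uniformly on bounded intervals. This proves Eq. (2): *in equilibrium, a long junction is equivalent to a statistical mixture of ideal charge-mode junctions with shifted phases.*

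Equation (21) is a strong restriction on the harmonics. Let $z_w$ be the Fourier coefficients of $z$, and let $c_w=e^{\tau w^2}z_w/z_0$. By Herglotz's theorem, Eq. (21) holds exactly when all Toeplitz matrices $[c_{w-w'}]$ are positive semidefinite. For example,

$$
|c_w|\le1,\qquad|c_2-c_1^2|\le1-|c_1|^2 .
\tag{22}
$$

A nearly maximal first harmonic thus forces a nearly maximal second one.

### C. Critical current

By Eq. (21), $z'/z$ is a weighted average of values of $\Theta_\tau'/\Theta_\tau$. Hence

$$
|z'/z|\le M(\tau).
\tag{23}
$$

The function $M$ is given by elliptic functions [19]. Choose the modulus so that the complete elliptic integrals obey $\mathbf K'/\mathbf K=\tau/\pi$. Then $\Theta_\tau'/\Theta_\tau$ equals $\mathbf K/\pi$ times Jacobi's zeta function of $u=\mathbf K(\chi+\pi)/\pi$, and

$$
(\ln\Theta_\tau)''=(\mathbf K/\pi)^2\left(\mathrm{dn}^2u-\mathbf E/\mathbf K\right).
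$$

The right-hand side is even in $\chi$ and strictly increasing on $[0,\pi]$. So $\Theta_\tau'/\Theta_\tau$ has one maximum and one minimum per period, at $\mathrm{dn}^2u=\mathbf E/\mathbf K$. Equality in Eq. (23) at any phase therefore requires $\nu$ to be a single atom. A junction that reaches the largest critical current has the ideal current–phase relation, up to a shift.

To obtain the uniform bound (3), we need three properties of $M$.

First, $M$ is strictly decreasing. Indeed, for $\tau'>\tau$ the function $\Theta_{\tau'}$ is a mixture (21) with density $\Theta_{\tau'-\tau}/2\pi$, which is not a single atom.

Second, $M(\tau)\sim2e^{-\tau}$ as $\tau\to\infty$, by the first series in Eq. (1).

Third, $2\tau M(\tau)\to\pi$ as $\tau\to0$. The second series in Eq. (1) shows that $-2\tau\Theta_\tau'/\Theta_\tau\to\chi$ for $|\chi|<\pi$. It also shows that $\ln\Theta_\tau+\chi^2/4\tau$ is convex, so that $M\le\pi/2\tau$ as in Eq. (17).

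Suppose now that Eq. (3) fails at positive temperature for some $v>v_J$, however $L_0$, $T_0$ and $\delta_0$ are chosen. Then there is a sequence with $L\to\infty$, $T\to0$ and $\delta\to0$ on which $\max|f'|>M(\tau_v)$. Choose $v_J<v'<v$. Passing to a subsequence, we are in one of three cases.

(a) $LT\to0$. Equation (17) for $v'$ gives $\max|f'|\le(v'/v)\,\pi/2\tau_v$. This is eventually smaller than $M(\tau_v)$.

(b) $LT$ has a finite positive limit. The argument of Sec. IV B with $\mathcal D_1=2v'/\pi$ gives $\max|f'|\le M(\tau_{v'})+o(1)$ along a further subsequence. This is eventually smaller than $M(\tau_v)$, because $M$ is continuous and strictly decreasing.

(c) $LT\to\infty$. Equation (18) for $v'$ gives $\max|f'|\le2e^{-\tau_{v'}}[1+o(1)]$. This is eventually smaller than $M(\tau_v)$, because $\tau_{v'}-\tau_v\to\infty$.

Each case is contradictory, and Eq. (3) is proved. Letting $T\to0$ in a given junction yields $I_c\le ev/L$ for the ground state, with one-sided derivatives at level crossings. Thus *for a long wire, no choice of contacts can raise $LI_c$ above the value $ev_J$ found in Ref. [2], where $v_J$ now includes all lattice and backscattering effects.* In particular, $LI_c\to0$ whenever $\mathcal D=0$. The undressed twist cannot show this, since $\langle D_0\rangle$ is generally nonzero even in an insulator.

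### D. Interfaces that reach the bound

Consider one band of spinless fermions, with $h_x=it_0(c_x^\dagger c_{x+1}-c_{x+1}^\dagger c_x)$ and $t_0>0$. In the bulk, $J$ is conserved and $D_0=-H_\infty$. Hence $\mathcal D=2t_0/\pi$ and $v_J=t_0$.

Write $c_x=(\xi_x^1+i\xi_x^2)/2$ in terms of Majorana operators, and let $\boldsymbol\xi_x=(\xi^1_x,\xi^2_x)$. Couple each end to one Majorana operator $\gamma_{1,2}$ of its electrode. Up to a unitary transformation of the right electrode, Eq. (5) is

$$
H=\frac{it_0}{2}\left[\sqrt2\,\gamma_1\,\mathbf e_1\!\cdot\boldsymbol\xi_0+\sum_{x=0}^{L-1}\boldsymbol\xi_x\!\cdot\boldsymbol\xi_{x+1}+\sqrt2\,\mathbf e_2\!\cdot\boldsymbol\xi_L\,\gamma_2\right].
\tag{24}
$$

The unit vectors $\mathbf e_1$ and $\mathbf e_2$ enclose the angle $\chi/2$.

For a mode with amplitudes $i^x\mathbf u_x$, the bulk equation is $\varepsilon\mathbf u_x=-t_0(\mathbf u_{x+1}+\mathbf u_{x-1})$. Define $i^{-1}\mathbf u_{-1}$ as $\sqrt2\,\mathbf e_1$ times the amplitude on $\gamma_1$. The left contact then requires $\mathbf u_{-1}\parallel\mathbf e_1$ and $\varepsilon\,\mathbf e_1\cdot\mathbf u_{-1}=-2t_0\,\mathbf e_1\cdot\mathbf u_0$. These conditions are solved by

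$$
\mathbf u_x=b_1\mathbf e_1\cos k(x+1)+b_2\mathbf e_1^\perp\sin k(x+1),\qquad\varepsilon=-2t_0\cos k .
$$

At $x=L+1$, the component of this function perpendicular to $\mathbf e_2$ must vanish, and the component along $\mathbf e_2$ must have zero derivative. With $\ell=L+2$, this gives $\sin^2k\ell=\sin^2(\chi/2)$, that is, $\cos2k\ell=\cos\chi$. For generic $\chi$ there are $2\ell$ solutions in $0<k<\pi$, which exhaust the spectrum.

The levels are therefore the roots of $\mathsf T_{2\ell}(\varepsilon/2t_0)-\cos\chi$, where $\mathsf T_{2\ell}$ is the Chebyshev polynomial. Take $L$ odd. In $Z\propto\prod_{\varepsilon>0}\cosh(\beta\varepsilon/2)$ we expand each factor as a product over Matsubara frequencies, and obtain

$$
\frac{Z(\chi)}{Z(0)}=\prod_{j\ge0}\frac{\cosh2\ell\kappa_j+\cos\chi}{\cosh2\ell\kappa_j+1},
\qquad 2t_0\sinh\kappa_j=(2j+1)\pi T .
\tag{25}
$$

As $L\to\infty$ at fixed $\tau=\pi LT/t_0$, we have $2\ell\kappa_j\to(2j+1)\tau$. Since $L\kappa_j$ increases with $L$, the terms $e^{-2\ell\kappa_j}$ have a summable majorant, and the limit may be taken factor by factor. Jacobi's triple product [19] gives

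$$
Z(\chi)/Z(0)\to\Theta_\tau(\chi)/\Theta_\tau(0).
\tag{26}
$$

This junction has $I_c/2eT\to M(\tau)$ at every $\tau$.

To realize other measures, add to the right electrode a neutral, conserved variable with finitely many values $\alpha_i$. Give the value $\alpha_i$ the energy $-T\ln p_i$, and let it shift the phase of $H_2$ by $-\alpha_i$. The partition function becomes $\sum_ip_iZ(\chi-\alpha_i)$. Such measures are weakly dense among all probability measures, so a diagonal sequence realizes any $\nu$. This proves (iii).

At $T=0$, ordinary singlet contacts also reach the bound. Take spin-$\frac12$ electrons with hopping $-t_0$ at half filling, so that $v_J=2t_0$. Following the boundary model of Ref. [4], add

$$
-t_0\left(c_{0\uparrow}^\dagger c_{0\downarrow}^\dagger+e^{i\chi}c_{L\uparrow}^\dagger c_{L\downarrow}^\dagger+\text{H.c.}\right).
$$

The substitution $c_{x\downarrow}\to(-1)^xc_{x\downarrow}^\dagger$ turns this junction into a uniform ring of $2L+2$ sites with flux $\chi+\pi L$. Its partition function is the square of Eq. (25), now with $\ell=L+1$. At $T=0$ the Matsubara sum for the current becomes an integral, and

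$$
LI\to\frac{ev_J}{\pi}\int_0^\infty\frac{\sin\chi\,dy}{\cosh y+\cos\chi}=ev_J\,\frac\chi\pi\qquad(|\chi|<\pi).
$$

We stress what optimality means here: no stronger statement follows from $\mathcal D$, $L$ and $T$ alone. We have not proved that every individual wire admits contacts that reach the bound, nor have we estimated $L_0$ and $T_0$. Within the bosonized theory, Eq. (4) shows that a spin-gapped LL with perfect contacts reaches the bound for every $K_\rho$ and every $\tau$.

## V. Proximity effect

Now let only side 1 be superconducting. Side 2 is the remainder of the wire, of any finite length, so that $H_2$ conserves $N_2$ and $H$ does not depend on $\chi$. The pair amplitude at a distance $L$ from the contact is $F(L)=\langle O\rangle$, with $O=c_{L\uparrow}c_{L\downarrow}$ and $\|O\|=1$.

The operator $O$ commutes with $A$ and lowers $X$ by $2L$. For $\phi=is$, therefore, $U^{-1}OU=e^{-2sL}O$. Equation (15) gives

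$$
|F(L)|=\frac{e^{-2sL}}{Z}\left|\mathrm{Tr}\,(O\,e^{-\beta H_s})\right|\le\exp\left(-2sL+\frac{vLs^2}{\pi T}\right).
$$

Choosing $s=\pi T/v$ and writing $x$ for $L$, we find for every $v>v_J$

$$
|F(x)|\le e^{-\pi xT/v}\qquad(x\ge L_0,\ T\le T_0).
\tag{27}
$$

The same proof applies to triplet pairs. *At low temperature, the decay length of the induced condensate is asymptotically at most $v_J/\pi T=\mathcal D/2T$, for any interface.*

For comparison, the power law of Ref. [2] has the exponent $\frac12(K_\rho^{-1}+K_\sigma)$. The standard conformal mapping to finite temperature converts it into the decay rate $\pi T[(v_\rho K_\rho)^{-1}+K_\sigma/v_\sigma]$. Equation (27) reproduces the charge term, which is the entire rate in a spin-gapped LL. It gives no information on the power law at $T=0$.

## VI. Wires with a parabolic band

For electrons of mass $m$ in the continuum, no dressing is needed. Consider a finite sample in which pairing is confined to the two sides $x\le0$ and $x\ge L$. The cross section, the external potential and the position-dependent interactions are arbitrary. Let $N$ count the electrons in $0<x<L$, and let $Z(\chi;u)$ be the partition function with an added gate term $-uN$.

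We make two assumptions. The first is stability: the Hamiltonians below are closed, semibounded quadratic forms with a common domain and finite partition functions. The second is that the wire has a definite density: $\langle N\rangle/L\to n>0$, uniformly in $\chi$, in the joint limit $L\to\infty$, $T\to0$, $u\to0^+$.

With $A=0$, and with the sum in $X$ replaced by an integral, Eq. (8) terminates:

$$
U^{-1}H(\chi+2L\phi)\,U=H(\chi)+\phi P+\frac{\phi^2}{2m}N .
\tag{28}
$$

The gate potential $u=\phi^2/2m$ cancels the last term. By Stahl's theorem,

$$
Z\!\left(\chi;\frac{\chi^2}{8mL^2}\right)=\mathrm{Tr}\,e^{-\beta[H(0)+\chi P/2L]}
\tag{29}
$$

is therefore exponentially convex. For a complex phase, the trace inequality of Sec. III C gives

$$
|Z(\chi+i\theta;0)|\le Z\!\left(\chi;\frac{\theta^2}{8mL^2}\right).
\tag{30}
$$

The operators here are unbounded, so both statements need a limiting argument. Compress $H(0)+\phi P+(\phi^2/2m-u)N$ to increasing finite-dimensional subspaces whose union is dense in the form domain. For real $\phi$, the traces increase to the full trace by the min–max principle, and exponential convexity passes to the limit. For complex $\phi$ and $u=0$, the compressed traces are entire functions bounded by the right-hand side of Eq. (30). By Vitali's theorem they converge to an entire continuation of $Z$, which obeys the same bound.

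Since $\partial_u\ln Z=\beta\langle N\rangle$, the density assumption gives

$$
\ln Z(\chi;u)-\ln Z(\chi;0)=\beta uL\,[n+o(1)].
$$

Equation (30) now yields Eq. (16) for every $v>\pi n/2m$. Likewise, Eq. (29) yields Eq. (20) with $\mathcal D_1=n/m$ and a relative error $o(1)$. These were the only inputs of Secs. IV B and IV C. Results (i) and (ii) therefore hold with

$$
v_J=\frac{\pi n}{2m}.
\tag{31}
$$

For one spin-degenerate channel this is the bare Fermi velocity. The insensitivity to interactions found in Ref. [2] thus has an exact counterpart: *at fixed density, interactions, impurities and interfaces can change the measure $\nu$ in Eq. (2), while the same free-electron theta function serves for all of them.*
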